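\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{claimA}{Claim A}
\newtheorem*{claimB}{Claim B}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Upper multiplicities for compact transformation groups]
{Upper multiplicities for compact transformation groups: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact group $G$ act on a locally compact space $X$. Archbold and an Huef
showed that an irreducible representation of $C_0(X)\rtimes G$, induced from a
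representation $V$ of a stability subgroup, has upper multiplicity equal to the
largest multiplicity in the restriction of $V$ to a suitable closed subgroup.
They assumed either a principal stability subgroup or locally finite orbit type.
We give a short proof from the definition of upper multiplicity, by approximating
matrix units in the compact operators on $L^2(G)$. It uses no trace formulae and
no description of the topology of the spectrum. It also shows that the conclusion
holds without either assumption.
\end{abstract}

\maketitle

\section{Introduction}

An irreducible representation $\rho$ of a $C^*$-algebra $A$ satisfies Fell's
condition if some positive element of $A$ is sent to a rank-one projection by all
irreducible representations near $\rho$. When this holds at every point of the
spectrum $\hat A$, one calls $A$ a Fell algebra. Archbold's upper multiplicity
$M_U(\rho)\in\{1,2,\dots,\infty\}$ counts how many orthonormal vectors in one
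irreducible representation can simultaneously approximate a vector state of
$\rho$. It equals $1$ exactly when Fell's condition holds
\cite[Theorem~4.6]{A}.

Let $G$ be a compact group acting on a locally compact space $X$, both second
countable. A point $z\in X$ and an irreducible representation $V$ of its
stability subgroup $S_z$ determine an irreducible representation
$\Ind_{S_z}^G(\pi_z\rtimes V)$ of $C_0(X)\rtimes G$. If the stability subgroups
vary continuously, the crossed product has continuous trace
\cite[Corollary~2]{E}, and so all upper multiplicities are $1$. In general larger
values occur, even for finite groups \cite[Remark~2.6]{AK}.

The main theorem of Archbold and an Huef \cite[Theorem~4.1]{AaH} computes these
values under either of two hypotheses. One is that there is a \emph{principal
stability subgroup}, that is, a closed subgroup $S$ conjugate to $S_x$ for a dense
set of $x\in X$. The other is that $X$ is \emph{locally of finite $G$-orbit type},
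that is, each point has an invariant neighbourhood on which the stability
subgroups fall into finitely many conjugacy classes. The theorem provides a closed
subgroup $H\subset S_z$ such that
\begin{equation}\label{eq-AaH}
M_U\big(\Ind_{S_z}^G(\pi_z\rtimes V)\big)
=\max_{R\in\hat H}\,[V|_H:R]\leq\dim V<\infty,
\end{equation}
where $[V|_H:R]$ is the number of times that $R$ occurs in $V|_H$. Under the first
hypothesis, $H$ can be taken conjugate to $S$. With neither hypothesis, they
obtain the weaker conclusion that the upper multiplicity is $[V|_H:R]$ for some
$H$ and some $R$ \cite[Theorem~3.7]{AaH}.

The proofs in \cite{AaH} proceed through traces. The traces of induced
representations are computed by a vector-valued Mercer theorem \cite{Duflo}, their
limits are found using Baggett's work \cite{Bag} on Fell's topology for subgroup
representations, and the limits are converted into multiplicities by
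\cite[Theorem~4.1]{ASS} and \cite[Lemma~1.2]{AK}. In addition, the main theorem
uses an open mapping theorem of Gootman and Lazar \cite{GL}, and the general
theorem uses Neumann's description of the topology of the spectrum \cite{Neu}.

Our aim is to give a proof that needs none of these results. There is a
finite-rank projection $p$ on $L^2(G)$ whose range, under right translation by
$S_z$, is a copy of the conjugate representation $\overline V$. The maximum in
\eqref{eq-AaH} is then the size of the largest system of matrix units under $p$
that commutes with $H$. If $x_n\to z$ and $S_{x_n}\to H$, averaging such matrix
units over $S_{x_n}$ yields the vectors required in the definition of $M_U$.
Conversely, those vectors give matrix units that lie asymptotically under $p$, and
these have a convergent subsequence because $p$ has finite rank.

The result, Theorem~\ref{thm-main}, is that for every action and every dense
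subset $Y$ of $X$,
\[
M_U\big(\Ind_{S_z}^G(\pi_z\rtimes V)\big)=\max_H\,\max_{R\in\hat H}\,[V|_H:R],
\]
where $H$ runs through the limits of the groups $S_y$ as $y\to z$ in $Y$. This
contains both of the theorems of \cite{AaH} described above. It also tells us
exactly when $C_0(X)\rtimes G$ is a Fell algebra (Corollary~\ref{cor-Fell}). We
fix notation in \S\ref{sec-prelim}, prove two lemmas on compact operators in
\S\ref{sec-fixed}, and prove the theorem in \S\ref{sec-main}.

The idea that limits of stability subgroups govern the upper multiplicity is that
of Archbold and an Huef, who build on \cite{Bag,E,EH,Neu}. Our lower bound is
close to \cite[Proposition~3.5]{AaH}, and for $Y=X$ our upper bound can be read
off from the proof of \cite[Theorem~3.7]{AaH}. The chief contribution here is
therefore the method. The picture of $C_0(X)\rtimes G$ as an algebra of functions
with values in the compact operators is due to Evans \cite{Ev}, and was extended
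to proper actions by Echterhoff and Emerson \cite[\S2]{EH}.
Lemma~\ref{lem-regular} is the part of that picture which we need, and we include
its proof.

\section{Preliminaries}\label{sec-prelim}

In all that follows, $G$ is a compact group acting jointly continuously on a
locally compact Hausdorff space $X$, and both are second countable. We fix bounded
metrics on $G$ and $X$ that give their topologies. The crossed product
$A:=C_0(X)\rtimes G$ is separable and contains $C_c(G\times X)$ as a dense
$*$-subalgebra. The Haar probability measure of a closed subgroup $H$ is $\mu_H$,
and $\mu:=\mu_G$. Inner products are linear in the first variable. By
\emph{$k\times k$ matrix units} we mean non-zero operators $e_{ij}$
($1\leq i,j\leq k$) with $e_{ij}^*=e_{ji}$ and $e_{ij}e_{lm}=\delta_{jl}e_{im}$.
They necessarily have norm $1$.

\subsection{Upper multiplicity}
Let $\rho$ be an irreducible representation of $A$ and $\varphi$ a vector state of
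$\rho$. For $\sigma\in\hat A$ and a weak$^*$ neighbourhood $N$ of $\varphi$, let
$d(\sigma,N)$ be the supremum of the sizes of the finite orthonormal sets in
$\HH_\sigma$ whose vector states all lie in $N$. Then
\[
M_U(\rho)=\inf_N\,\limsup_{\sigma\to\rho}d(\sigma,N),
\]
where $\sigma=\rho$ is allowed, and the value does not depend on $\varphi$
\cite[\S2 and Proposition~3.4]{A}. The states of $A$ form a metrisable space, and
the canonical map from the pure states to $\hat A$ is continuous
\cite[3.4.11]{Dix}. So the definition can be restated as follows. For a positive
integer $k$, we have $M_U(\rho)\geq k$ if and only if there are irreducible
representations $\sigma_n$ of $A$ and orthonormal vectors
$\eta_1^n,\dots,\eta_k^n\in\HH_{\sigma_n}$ such that
\begin{equation}\label{eq-def}
(\sigma_n(a)\eta_i^n\mid\eta_i^n)\to\varphi(a)
\qquad(a\in A,\ 1\leq i\leq k).
\end{equation}

\subsection{Limits of stability subgroups}
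The closed subgroups of $G$ form a compact space $\Sigma(G)$ in the Hausdorff
metric, whose topology is the Fell topology (see \cite[Appendix~H]{W}). If
$H_n\to H$ in $\Sigma(G)$, then
\begin{itemize}
\item[(i)] each open set containing $H$ contains $H_n$ for all large $n$;
\item[(ii)] each $t\in H$ is the limit of a sequence of elements $t_n\in H_n$.
\end{itemize}
For $z\in X$ and a dense subset $Y$ of $X$, put
\[
\Sigma_z(Y)=\{H\in\Sigma(G):S_{y_n}\to H
\text{ for some $y_n\in Y$ with $y_n\to z$}\}.
\]
This set is non-empty because $\Sigma(G)$ is compact. Its members are contained in
$S_z$, by (ii) and the continuity of the action.

\subsection{Induced representations}
For $z\in X$ and $V\in\hat S_z$, let $L_V$ be the space of continuous functions
$\xi:G\to\HH_V$ with $\xi(st)=V_t^{-1}\xi(s)$ for $s\in G$ and $t\in S_z$. The
representation $\rho=\Ind_{S_z}^G(\pi_z\rtimes V)$ acts on the closure of $L_V$ in
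$L^2(G)\otimes\HH_V$ by
\[
(\rho(a)\xi)(s)=\int_G a(su^{-1},s\cdot z)\,\xi(u)\,d\mu(u)
\qquad(a\in C_c(G\times X))
\]
(see \cite[Proposition~5.4]{W}), and it is irreducible
\cite[Proposition~4.2]{W81}. Inducing from the trivial subgroup instead gives, for
each $x\in X$, the regular representation $\Lambda_x$ of $A$ on $L^2(G)$. For
$a\in C_c(G\times X)$, the operator $\Lambda_x(a)$ has the integral kernel
\begin{equation}\label{eq-kernel}
(s,u)\mapsto a(su^{-1},s\cdot x).
\end{equation}
Thus $\rho$ is a subrepresentation of $\Lambda_z\otimes1$.

\section{Fixed-point algebras}\label{sec-fixed}

Let $\K$ be the algebra of compact operators on $L^2(G)$, and let
$(U_t\xi)(s)=\xi(st)$ be the right regular representation. For $T\in\K$, the map
$t\mapsto U_tTU_t^*$ is norm continuous. For $H\in\Sigma(G)$, let $\K^H$ consist
of the compact operators that commute with $U(H)$. If
$L^2(G)=\bigoplus_{R\in\hat H}\mathcal{M}_R\otimes\HH_R$ is the isotypic
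decomposition of $U|_H$, then by Schur's lemma $\K^H$ is the $c_0$-direct sum
\begin{equation}\label{eq-sum}
\K^H=\bigoplus_{R\in\hat H}\K(\mathcal{M}_R)\otimes1.
\end{equation}
Up to equivalence, its irreducible representations are the coordinate maps onto
the algebras $\K(\mathcal{M}_R)$.

\begin{lemma}[cf.\ \cite{Ev,EH}]\label{lem-regular}
The regular representations have the following properties.
\begin{enumerate}
\item For $a\in A$, the function $x\mapsto\Lambda_x(a)$ belongs to $C_0(X,\K)$,
and $\Lambda_{g\cdot x}(a)=U_g\Lambda_x(a)U_g^*$ for $g\in G$.
\item $\Lambda_x(A)=\K^{S_x}$ for every $x\in X$.
\item Every irreducible representation of $A$ has the form $\tau\circ\Lambda_x$,
with $x\in X$ and $\tau$ an irreducible representation of $\K^{S_x}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By density we may take $a\in C_c(G\times X)$. The kernel \eqref{eq-kernel} is
then a continuous, compactly supported function of $x$ with values in
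$C(G\times G)$. Conjugation by $U_g$ changes a kernel $\kappa(s,u)$ into
$\kappa(sg,ug)$, which gives the formula.

(2) By (1), $\Lambda_x(A)$ is a $C^*$-subalgebra of $\K^{S_x}$. Operators with
continuous kernels are dense in $\K$. Averaging over $S_x$, we see that those
whose kernels also satisfy $\kappa(st,ut)=\kappa(s,u)$ for $t\in S_x$ are dense in
$\K^{S_x}$. For such a kernel, $a(g,s\cdot x):=\kappa(s,g^{-1}s)$ is a
well-defined continuous function on the compact set $G\times(G\cdot x)$. Extend it
to $a\in C_c(G\times X)$ by Tietze's theorem. Then $\Lambda_x(a)$ has kernel
$\kappa$.

(3) Since $G$ is amenable, a regular representation of $A$ induced from a faithful
representation of $C_0(X)$ is faithful \cite[\S7.2]{W}. Hence
$\bigoplus_x\Lambda_x$ is faithful, and (1) embeds $A$ in $C_0(X,\K)$. An
irreducible representation of a $C^*$-subalgebra is contained in the restriction
of an irreducible representation of the whole algebra \cite[2.10.2]{Dix}, and the
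irreducible representations of $C_0(X,\K)$ are the point evaluations. So each
irreducible representation of $A$ is contained in some $\Lambda_x$, and therefore
factors through $\Lambda_x(A)=\K^{S_x}$.
\end{proof}

\begin{lemma}\label{lem-limit}
Suppose that $H_n\to H$ in $\Sigma(G)$. An operator $T\in\K$ belongs to $\K^H$ if
and only if it is the norm limit of a sequence of operators $T_n\in\K^{H_n}$.
\end{lemma}

\begin{proof}
If $T\in\K^H$, put $T_n=\int_{H_n}U_tTU_t^*\,d\mu_{H_n}(t)\in\K^{H_n}$. For
$\epsilon>0$, the open set $\{t\in G:\|U_tTU_t^*-T\|<\epsilon\}$ contains $H$. By
(i) it contains $H_n$ for large $n$, and then $\|T_n-T\|\leq\epsilon$.

Conversely, let $T_n\to T$ with $T_n\in\K^{H_n}$, and let $t\in H$. With $t_n$ as
in (ii), we have $U_tTU_t^*=\lim U_{t_n}T_nU_{t_n}^*=\lim T_n=T$.
\end{proof}

\section{Main results}\label{sec-main}

For $V\in\hat S_z$ and a closed subgroup $H\subset S_z$, write
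\[
m(V,H):=\max_{R\in\hat H}\,[V|_H:R].
\]

\begin{thm}\label{thm-main}
Let a second-countable compact group $G$ act continuously on a second-countable,
locally compact, Hausdorff space $X$. For every $z\in X$, every $V\in\hat S_z$ and
every dense subset $Y$ of $X$,
\begin{equation}\label{eq-main}
M_U\big(\Ind_{S_z}^G(\pi_z\rtimes V)\big)=\max_{H\in\Sigma_z(Y)}m(V,H).
\end{equation}
In particular, \eqref{eq-AaH} holds for some closed subgroup $H\subset S_z$.
Moreover:
\begin{enumerate}
\item if $S$ is a principal stability subgroup, then $H$ can be taken conjugate
to $S$;
\item if $x\mapsto S_x$ is continuous at $z$, then the upper multiplicity is $1$.
\end{enumerate}
\end{thm}

The two sides of \eqref{eq-main} are linked by a single projection.

\begin{lemma}\label{lem-p}
Let $z\in X$, $V\in\hat S_z$ and $\rho=\Ind_{S_z}^G(\pi_z\rtimes V)$. There are a
vector state $\varphi$ of $\rho$ and a non-zero finite-rank projection
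$p\in\K^{S_z}$ such that
\begin{enumerate}
\item $p\Lambda_z(a)p=\varphi(a)p$ for all $a\in A$;
\item for each closed subgroup $H\subset S_z$, the algebra $p\K^Hp$ contains
$k\times k$ matrix units if and only if $k\leq m(V,H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a unit vector $\xi\in L_V$ and let $\varphi$ be its vector state. For
$w\in\HH_V$ define $\xi_w\in L^2(G)$ by $\xi_w(s)=(\xi(s)\mid w)$. The map
$w\mapsto\xi_w$ is conjugate linear and non-zero, and $U_t\xi_w=\xi_{V_tw}$ for
$t\in S_z$. As $V$ is irreducible, the map is injective. So its range $E$ is a
finite-dimensional subspace on which $U|_{S_z}$ acts as $\overline V$. Let $p$ be
the projection onto $E$.

For $H\subset S_z$, the algebra $p\K^Hp$ is the commutant of $U(H)|_E$ in $B(E)$.
Since $[\overline V|_H:\overline R]=[V|_H:R]$, it is a direct sum of full matrix
algebras of sizes $[V|_H:R]$, $R\in\hat H$. This proves (2). Taking $H=S_z$ shows
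that $p\Lambda_z(a)p=cp$ for some scalar $c$. As $\xi\in E\otimes\HH_V$, we get
$c=((\Lambda_z(a)\otimes1)\xi\mid\xi)=\varphi(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $\rho$, $\varphi$ and $p$ be as in Lemma~\ref{lem-p}.

\begin{claimA}
If $H\in\Sigma_z(Y)$, then $M_U(\rho)\geq m(V,H)$.
\end{claimA}

Choose $x_n\to z$ with $S_{x_n}\to H$. Put $k=m(V,H)$ and take $k\times k$ matrix
units $e_{ij}\in p\K^Hp$. By Lemma~\ref{lem-limit} there are
$T_{i,n}\in\K^{S_{x_n}}$ with $T_{i,n}\to e_{i1}$. The positive operators
$P_n:=T_{1,n}^*T_{1,n}$ converge to $e_{11}$. By \eqref{eq-sum} we can choose an
irreducible representation $\tau_n$ of $\K^{S_{x_n}}$ and a unit vector $\zeta_n$
such that
\[
(\tau_n(P_n)\zeta_n\mid\zeta_n)=\|P_n\|\to1.
\]
Put $\sigma_n=\tau_n\circ\Lambda_{x_n}$, which is irreducible by
Lemma~\ref{lem-regular}(2), and put $\eta_i^n=\tau_n(T_{i,n})\zeta_n$.

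Adjoin an identity to $A$, and extend $\varphi$ and the representations unitally.
For $a\in A+\C1$, Lemmas~\ref{lem-regular}(1) and \ref{lem-p}(1) give
\[
T_{j,n}^*\Lambda_{x_n}(a)T_{i,n}\to e_{1j}\,p\Lambda_z(a)p\,e_{i1}
=\delta_{ij}\varphi(a)e_{11}.
\]
So $\|T_{j,n}^*\Lambda_{x_n}(a)T_{i,n}-\delta_{ij}\varphi(a)P_n\|\to0$. Applying
the vector state of $\zeta_n$, we obtain
\[
(\sigma_n(a)\eta_i^n\mid\eta_j^n)\to\delta_{ij}\varphi(a).
\]
The case $a=1$ says that the Gram matrix of $\eta_1^n,\dots,\eta_k^n$ tends to the
identity. Hence for large $n$ the Gram--Schmidt process applies to these vectors,
and moves them by amounts that tend to $0$. The resulting orthonormal vectors
satisfy \eqref{eq-def}, which proves Claim~A.

\begin{claimB}
If $k$ is a positive integer and $M_U(\rho)\geq k$, then $m(V,H)\geq k$ for some
$H\in\Sigma_z(Y)$.
\end{claimB}

Take $\sigma_n$ and $\eta_i^n$ as in \eqref{eq-def}, and let $\varphi_i^n$ be the
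vector state of $\eta_i^n$. By Lemma~\ref{lem-regular}(3) we can write
$\sigma_n=\tau_n\circ\Lambda_{x_n}$.

We first arrange that $x_n\to z$. The function $f(x)=\dist(z,G\cdot x)$ is
bounded, continuous and $G$-invariant. Pick $a\in C_c(G\times X)$ with
$\varphi(a)\neq0$, and put $(fa)(g,x)=f(x)a(g,x)$. Then
$\Lambda_x(fa)=f(x)\Lambda_x(a)$ by \eqref{eq-kernel}, so
\[
f(x_n)\varphi_1^n(a)=\varphi_1^n(fa)\to\varphi(fa)=f(z)\varphi(a)=0.
\]
Hence $f(x_n)\to0$. By Lemma~\ref{lem-regular}(1), $\ker\Lambda_x$ depends only on
the orbit of $x$. We may therefore replace $x_n$ by a point of its orbit nearest
to $z$, changing $\tau_n$ accordingly, and then $x_n\to z$.

By \eqref{eq-sum}, $\tau_n$ maps a direct summand $J_n$ of $\K^{S_{x_n}}$
isomorphically onto $\K(\HH_{\sigma_n})$. Let $e_{ij}^n\in J_n$ be the matrix
units that correspond to the rank-one operators $(\,\cdot\mid\eta_j^n)\eta_i^n$.
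Choose $b\in A$ with $\Lambda_z(b)=p$, so that $\varphi(b)=1$. We have
\[
e_{ii}^n\Lambda_{x_n}(b)e_{ii}^n=\varphi_i^n(b)e_{ii}^n,
\]
because both sides lie in $J_n$ and have the same image under $\tau_n$. It follows
that
\[
\|(1-p)e_{ii}^n\|^2=\|e_{ii}^n-e_{ii}^n\,p\,e_{ii}^n\|
\leq|1-\varphi_i^n(b)|+\|\Lambda_{x_n}(b)-p\|\to0.
\]
Since $e_{ij}^n=e_{ii}^ne_{ij}^ne_{jj}^n$, this gives
$\|e_{ij}^n-p\,e_{ij}^n\,p\|\to0$. But $p\K p$ is finite dimensional. So, along a
subsequence, each $e_{ij}^n$ converges in norm to some $e_{ij}\in p\K p$. The
limits have norm $1$ and are again matrix units.

It remains to find $H$. Write $e_{ij}^n=\Lambda_{x_n}(a_{ij}^n)$ with
$a_{ij}^n\in A$. By Lemma~\ref{lem-regular}(1) and the density of $Y$, there is
$y_n\in Y$ within distance $1/n$ of $x_n$ such that
$\|\Lambda_{y_n}(a_{ij}^n)-e_{ij}^n\|<1/n$ for all $i$ and $j$. Along a further
subsequence, $S_{y_n}$ converges to some $H\in\Sigma_z(Y)$. Now $e_{ij}$ is the
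limit of the operators $\Lambda_{y_n}(a_{ij}^n)\in\K^{S_{y_n}}$, so
$e_{ij}\in p\K^Hp$ by Lemma~\ref{lem-limit}. Claim~B now follows from
Lemma~\ref{lem-p}(2).

\medskip

Since $m(V,H)\leq\dim V$ for all $H$, Claim~B shows that
$M_U(\rho)\leq\dim V<\infty$. Claim~B with $k=M_U(\rho)$, together with Claim~A,
then gives \eqref{eq-main}.

For (1), take $Y=\{x\in X:S_x\text{ is conjugate to }S\}$. The conjugacy class of
$S$ is closed in $\Sigma(G)$, being the image of $G$ under the continuous map
$g\mapsto gSg^{-1}$. Hence it contains $\Sigma_z(Y)$. For (2), continuity at $z$
gives $\Sigma_z(X)=\{S_z\}$, and $m(V,S_z)=1$.
\end{proof}

\begin{cor}\label{cor-Fell}
Let $G$, $X$ and $Y$ be as in Theorem~\ref{thm-main}. Then $C_0(X)\rtimes G$ is a
Fell algebra if and only if $V|_H$ is multiplicity free for all $z\in X$,
$V\in\hat S_z$ and $H\in\Sigma_z(Y)$.
\end{cor}

\begin{proof}
The representations $\Ind_{S_z}^G(\pi_z\rtimes V)$ exhaust the spectrum (see
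\cite[\S3]{EH}), and Fell's condition is equivalent to $M_U=1$
\cite[Theorem~4.6]{A}. Now apply \eqref{eq-main}.
\end{proof}

We finish with an action that satisfies neither hypothesis of
\cite[Theorem~4.1]{AaH}.

\begin{example}
Let $G$ be a non-trivial compact connected Lie group with maximal torus $T$, and
let $F_n=\{t\in T:t^n=e\}$. Let $Y$ be the disjoint union of the spaces $G/F_n$
($n\geq1$), and let $X=Y\cup\{z\}$ be its one-point compactification, with $z$
fixed by $G$. The orbits $G/F_n$ are open and the groups $F_n$ have distinct
orders. So there is no principal stability subgroup, and every neighbourhood of
$z$ contains infinitely many orbit types.

Since $F_n\to T$, the set $\Sigma_z(Y)$ is the conjugacy class of $T$. By
Theorem~\ref{thm-main}, for each $V\in\hat G$ the upper multiplicity of
$\pi_z\rtimes V$ is the largest dimension of a weight space of $V$. At points of
$Y$ the map $x\mapsto S_x$ is continuous, so all other upper multiplicities are
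$1$. Thus $C(X)\rtimes G$ is a Fell algebra for $G=\SU(2)$. It is not one for
$G=\SU(3)$, where the adjoint representation gives upper multiplicity $2$.
\end{example}

\end{document}
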